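\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\,\mathcal{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\val}{\mathit{val}}
\newcommand{\All}{\mathit{All}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Ext}{\mathit{Ext}}

\title{Model Checking PCTL for\\ Stateless Probabilistic Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model checking problem for the logic PCTL and stateless
probabilistic pushdown automata (pBPA), which was left open by Esparza,
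Ku\v{c}era, and Mayr. We prove that it is undecidable even for one fixed
automaton: a stack of bits that pops with probability $1/2$ and otherwise
pushes a random bit. The set of PCTL formulas that hold in this random walk is
many-one equivalent to true first-order arithmetic, and so is the model checking
problem for arbitrary probabilistic pushdown automata (pPDA). We then turn to
error-tolerant algorithms. We show that the one known for pBPA cannot be
extended to pPDA, and that the one known for probabilistic lossy channel
systems cannot be made exact.
\end{abstract}

\section{Introduction}

Probabilistic pushdown automata (pPDA) describe randomized programs with
recursion. Their model checking problems were first studied by Esparza,
Ku\v{c}era, and Mayr \cite{EKM}, and Etessami and Yannakakis developed the
closely related theory of recursive Markov chains \cite{EY}. It is decidable
whether the probability of an $\omega$-regular property exceeds a given
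threshold, and whether a pPDA satisfies a formula of qualitative PCTL
\cite{EKM}. For full PCTL, the same paper gives an \emph{error-tolerant}
algorithm for \emph{stateless} automata (pBPA), that is, automata with a single
control state. It leaves two questions open. Is there an exact algorithm for
pBPA? Is there an error-tolerant algorithm for pPDA?

Br\'azdil, Ku\v{c}era, and Stra\v{z}ovsk\'y \cite{BKS} proved that exact model
checking is undecidable for pPDA and PCTL, and also for pBPA and the stronger
logic PCTL$^*$. These reductions need control states or path formulas to read
one stack in two different ways. Undecidability for pBPA and PCTL has been
claimed by Lin and Lin \cite{LL}, by a reduction from Post's correspondence
problem. In the version of that argument known to us, the formula contains a
threshold that depends on the unknown solution, so we do not see how it yields
a single formula from a given instance. Our results do not depend on that claim
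and go beyond it: the automaton is fixed, and we determine the exact degree of
undecidability.

\begin{figure}[ht]
\[
\begin{array}{lll}
 0 \xrightarrow{1/4} 00 \qquad & 0 \xrightarrow{1/4} 10 \qquad &
 0 \xrightarrow{1/2} \varepsilon \\[1ex]
 1 \xrightarrow{1/4} 01 & 1 \xrightarrow{1/4} 11 &
 1 \xrightarrow{1/2} \varepsilon \\[1ex]
 Z \xrightarrow{1/2} 0Z & Z \xrightarrow{1/2} 1Z &
\end{array}
\]
\caption{The fair walk $\W$ on the binary tree as a pBPA}
\label{fig-walk}
\end{figure}

Consider the pBPA $\W$ of Fig.~\ref{fig-walk}, started in $Z$. Its stack height
performs the symmetric random walk, and every push writes a fair bit. We observe
it through a single atomic proposition, which says that the top symbol is $0$.
The transition graph is the infinite binary tree, whose monadic second-order
theory is decidable \cite{Rabin}. Our main result shows that this changes
completely once probabilities can be compared with $1/2$. By \emph{true
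arithmetic} we mean the set of first-order sentences that hold in
$(\N,+,\cdot)$.

\begin{thm}\label{thm-main}
The following problems are many-one equivalent:
\begin{enumerate}
\item true arithmetic;
\item whether the configuration $Z$ of $\W$ satisfies a given PCTL formula, all
of whose thresholds are $0$ or $1/2$;
\item PCTL model checking for pBPA with regular valuations;
\item PCTL model checking for pPDA with regular valuations.
\end{enumerate}
\end{thm}

In particular, these problems lie on no level of the arithmetical hierarchy,
and no effective proof system captures the PCTL properties of $\W$.

There are two obstacles. First, in a pBPA the probability of an until-property
at a configuration $X\alpha$ is an affine function, of slope at most one, of the
same probability at $\alpha$. Numerical information about the bottom of the
stack can never be amplified, so the size of a probability is of little use as
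a counter. We keep the counter in the \emph{denominator} instead. A contraction
can lower the power of $2$ in a denominator as easily as it can raise it. It
may also introduce odd primes. These can be cancelled by guessing the additive
constant, and a wrong guess leaves a permanent trace.

Second, we cannot choose the transition probabilities of $\W$, and every move of
$\W$ can be undone. The probability of an until-property therefore depends on
excursions into infinitely many subtrees, and in general it is irrational. We
design the region in which the walk may move so that these excursions produce
exactly the affine maps we want.

The second step uses the classical correspondence between random walks and
electrical networks \cite{DS}. Divisibility of denominators has been used to
analyze orbits of affine maps in \cite{BHO,BKP}. Counters have also been
encoded into probabilities, in a different way, for the PCTL satisfiability
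problem \cite{CK}.

In Section~\ref{sec-walks} we show that PCTL can evaluate compositions of affine
maps along the stack of $\W$. In Section~\ref{sec-pctl} we use this to simulate
counter machines and prove Theorem~\ref{thm-main}. Section~\ref{sec-error}
contains two shorter results. We answer the second question of \cite{EKM} in the
negative, and we show that exact quantitative reachability is undecidable for
probabilistic lossy channel systems, for which Rabinovich gave an
error-tolerant algorithm \cite{Rabinovich}. Section~\ref{sec-concl} lists some
open problems.

\section{Preliminary Definitions}

We write $\N=\{0,1,2,\dots\}$ and denote the empty word by $\varepsilon$. A
rational number is \emph{dyadic} if its denominator is a power of $2$. All
probabilities and thresholds in the inputs are rational.

\subsection{The Logic PCTL}

Let $s$ be a state of a countable Markov chain, and let $S,T$ be sets of states.
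We write $\calP(s,\X T)$ for the probability that the first step from $s$ leads
into $T$. We write $\calP(s,S\U\, T)$ for the probability that a run from $s$
reaches $T$ and visits only states of $S$ before doing so. The formulas of PCTL
\cite{HJ} are
\[
 \varphi ::= \mathtt{tt} \mid a \mid \neg\varphi \mid \varphi_1\wedge\varphi_2
 \mid \X^{\sim\varrho}\varphi \mid \varphi_1\U^{\sim\varrho}\varphi_2 ,
\]
where $a$ is an atomic proposition, $\varrho\in[0,1]$, and
${\sim}\in\{<,\le,>,\ge\}$. A \emph{valuation} assigns a set of states to each
atomic proposition. The set $\sem{\varphi}$ of states satisfying $\varphi$ is
defined as usual for the Boolean connectives, and
\[
 \sem{\X^{\sim\varrho}\varphi}=\{s \mid \calP(s,\X\sem{\varphi})\sim\varrho\},
 \qquad
 \sem{\varphi_1\U^{\sim\varrho}\varphi_2}
 =\{s \mid \calP(s,\sem{\varphi_1}\U\,\sem{\varphi_2})\sim\varrho\}.
\]
The bound ${=}\varrho$ abbreviates the conjunction of ${\le}\varrho$ and
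${\ge}\varrho$.

\subsection{Probabilistic PDA}

\begin{defi}
A \emph{pPDA} has a finite set of control states, a finite stack alphabet, and
finitely many rules $pX\xrightarrow{x}q\alpha$ with $x\in(0,1]$. For each $pX$,
the probabilities of the rules with left-hand side $pX$ add up to $0$ or $1$.
Such a rule takes a configuration $pX\beta$ to $q\alpha\beta$ with probability
$x$. A \emph{pBPA} is a pPDA with one control state, which is omitted from the
notation. A valuation is \emph{regular} if each proposition is given by a finite
automaton that reads configurations.
\end{defi}

We identify the configuration $b_n\cdots b_1Z$ of $\W$ with the word
$b_1\cdots b_n\in\{0,1\}^*$. Thus $Z$ becomes the root $\varepsilon$ of the
binary tree. From a word $w\neq\varepsilon$ the walk moves to each of the
children $w0,w1$ with probability $1/4$, and to the parent of $w$ with
probability $1/2$. From $\varepsilon$ it moves to each child with probability
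$1/2$. The only proposition $a$ holds in the words that end with $0$.

A set $S\subseteq\{0,1\}^*$ is \emph{definable} if it is the set of words
satisfying some formula with thresholds in $\{0,1/2\}$. All definability claims
below are effective.

\section{Random Walks on the Binary Tree}\label{sec-walks}

The goal of this section is Theorem~\ref{thm-reg}. It says that PCTL can read a
word as a sequence of affine maps and test whether their composition fixes the
number $1$. We first collect some closure properties of definable sets. Then we
describe regions of the tree in which until-probabilities have a closed form.
Finally, we assemble the region we need from two kinds of building blocks.

\subsection{Definable sets}

For $S\subseteq\{0,1\}^*$, let $\All(S)$ be the set of words all of whose
prefixes, including $\varepsilon$ and the word itself, belong to $S$. For
disjoint sets $S$ and $T$, let $\Next(S,T)$ be the set of all $w\in S$ that have
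an extension $v\in T$ such that no word strictly between $w$ and $v$ in the
prefix order belongs to $S$.

\begin{lem}\label{lem-closure}
The set $\{\varepsilon\}$ is definable. If $S,T$ are definable and $F$ is a
finite set of words, then the Boolean combinations of $S$ and $T$, the
concatenation $SF$, and $\All(S)$ are definable. If $S\cap T=\emptyset$, then
$\Next(S,T)$ is definable.
\end{lem}

\begin{proof}
The probability that the next word satisfies $a$ is $1/2$ at the root, and
$1/4$ or $3/4$ elsewhere. Hence $\mathit{root}\equiv\X^{=1/2}a$ defines
$\{\varepsilon\}$. Let $\varphi$ define $S$ and let $\psi$ define $T$. Put
\[
 \mathit{Parent}(\varphi)\ \equiv\ \neg\mathit{root}\wedge
 \bigl(\X^{\ge1/2}(\varphi\wedge a)\vee\X^{\ge1/2}(\varphi\wedge\neg a)\bigr).
\]
Each of $\varphi\wedge a$ and $\varphi\wedge\neg a$ holds in at most one child
of a given word, and outside the root this child contributes only $1/4$. So
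$\mathit{Parent}(\varphi)$ holds exactly in the words whose parent satisfies
$\varphi$. Its conjunctions with $a$ and $\neg a$ define $S0$ and $S1$.
Iteration and union give $SF$.

Every path from $w$ to the root visits all prefixes of $w$, and one such path
visits nothing else. Hence $\varphi\U^{>0}(\varphi\wedge\mathit{root})$ defines
$\All(S)$.

Finally, the formula
\[
 \mathit{Child}(\chi)\ \equiv\ \X^{>1/2}\chi\ \vee\
 \bigl(\neg\mathit{Parent}(\chi)\wedge\X^{>0}\chi\bigr)
\]
says that some child satisfies $\chi$. We claim that
$\varphi\wedge\mathit{Child}(\neg\varphi\U^{>0}\psi)$ defines $\Next(S,T)$. If
$w\in\Next(S,T)$, the direct path to $v$ witnesses the formula. Conversely, let
$w\in S$, and take a path that leads from a child of $w$ to some $v\in T$ and
avoids $S$. It cannot visit $w$, so $v$ extends $w$. It visits all words strictly
between $w$ and $v$, so none of them is in $S$.
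\end{proof}

\subsection{Networks}

Seen from its parent, a subtree with absorbing leaves behaves like one resistor
connected to one voltage source. The next definition records these two numbers
at every node. The proofs do not need the electrical interpretation.

\begin{defi}
A \emph{network} is a prefix-closed set $D\subseteq\{0,1\}^*$ in which every
node $w$ carries a label $(R(w),V(w))$. The \emph{resistance} $R(w)$ is a
positive integer, and the \emph{potential} $V(w)$ lies in $[0,1]$. Every node is
of one of two kinds:
\begin{itemize}
\item a \emph{leaf} has no child in $D$, and its label is $(1,0)$ or $(1,1)$;
\item an \emph{inner node} $w$ has both children in $D$, and satisfies
$R(w)\ge2$ and
\begin{equation}\label{eq-balance}
 \frac{2}{R(w)-1}=\frac1{R(w0)}+\frac1{R(w1)},
 \qquad
 \frac{2V(w)}{R(w)-1}=\frac{V(w0)}{R(w0)}+\frac{V(w1)}{R(w1)}.
\end{equation}
\end{itemize}
We require that $\varepsilon$ is an inner node and that there is at least one
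leaf. Let $\mathit{Inner}$ be the set of inner nodes, and $\mathit{Win}$ the set
of leaves with potential $1$. For $w\in D$ we put
$u(w)=\calP(w,\mathit{Inner}\U\,\mathit{Win})$.
\end{defi}

\begin{lem}\label{lem-network}
In every network we have $u(\varepsilon)=V(\varepsilon)$, and for every node $w$
with parent $v$,
\begin{equation}\label{eq-step}
 u(w)-V(w)=\Bigl(1-\frac1{R(w)}\Bigr)\bigl(u(v)-V(w)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Define $\hat u$ on $D$ by these equations, starting at the root. Each value
$\hat u(w)$ is a convex combination of $\hat u(v)$ and $V(w)$, so $\hat u$ takes
values in $[0,1]$. On the leaves it coincides with $V$.

Let $w$ be an inner node. For $b\in\{0,1\}$ we have
$\hat u(wb)-\hat u(w)=(V(wb)-\hat u(w))/R(wb)$. Summing over $b$ and using
\eqref{eq-balance}, we get
\[
 \sum_{b\in\{0,1\}}\bigl(\hat u(wb)-\hat u(w)\bigr)
 =\frac{2\,(V(w)-\hat u(w))}{R(w)-1}.
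\]
For $w=\varepsilon$ this is zero. If $w$ has a parent $v$, then \eqref{eq-step}
gives
\[
 \hat u(v)-\hat u(w)=\frac{\hat u(w)-V(w)}{R(w)-1}.
\]
One quarter of the first expression and one half of the second add up to zero.
So at every inner node the expected change of $\hat u$ in one step is zero.

A walk started in $D$ stays in $D$ until it hits a leaf, and it does so almost
surely. Indeed, the length of the current word is a symmetric random walk
reflected at $0$, so the root is visited infinitely often. After each visit there
is a fixed positive probability of moving straight to a given leaf. Thus
$\hat u$, evaluated along the walk stopped at the first leaf, is a bounded
martingale. By optional stopping, $\hat u(w)$ is the expected potential of that
leaf, which is $u(w)$.
\end{proof}

Our first building block closes off a node that has a prescribed label.

\begin{lem}\label{lem-close}
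Let $n\ge1$, and let $t\in[0,1]$ be an integer multiple of $2^{1-n}$. There is a
finite labelled tree with root label $(n,t)$ in which every node satisfies the
conditions for a leaf or for an inner node.
\end{lem}

\begin{proof}
Take the complete binary tree of height $n-1$ and mark $2^{n-1}t$ of its leaves.
Give a node of height $j$ the resistance $j+1$. Its potential is the fraction of
marked leaves in its subtree.
\end{proof}

The second building block applies a contraction to $u$ and then restores the
original resistance. This is what allows us to repeat it.

\begin{defi}
Let $0<r<1$, let $N$ be a positive integer such that $N/r$ and $N/(2-r)$ are
integers, and let $s,t\in[0,1]$. A \emph{segment with ratio $r$ from $s$ to $t$}
is a path $v_0,\dots,v_n$ of length $n=N/r-N$, where each $v_j$ is a child of
$v_{j-1}$, labelled as follows:
\begin{itemize}
\item $v_0$ has the label $(N+1,\,s)$;
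\item $v_j$ has the label $(N/r+1-j,\,t)$ for $1\le j\le n$, so that $v_n$ has
the label $(N+1,\,t)$;
\item the sibling of $v_1$ has the label
$\bigl(\frac{N}{2-r},\,\frac{2s-rt}{2-r}\bigr)$;
\item for $2\le j\le n$, the sibling of $v_j$ has the same label as $v_j$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem-segment}
The nodes $v_0,\dots,v_{n-1}$ of a segment satisfy \eqref{eq-balance}. In every
network that contains the segment,
\[
 u(v_n)-t=r\,\bigl(u(v_0)-t\bigr).
\]
\end{lem}

\begin{proof}
At $v_0$ the two equations read
\[
 \frac2N=\frac rN+\frac{2-r}{N}
 \qquad\text{and}\qquad
 \frac{2s}N=\frac{rt}N+\frac{2s-rt}{N}.
\]
For $1\le j<n$, both children of $v_j$ have the label $(R(v_j)-1,t)$, so the
equations hold there too. By Lemma~\ref{lem-network}, passing from $v_0$ to $v_n$
multiplies $u-t$ by $\prod_{i=N+1}^{N/r}\frac{i-1}{i}=r$.
\end{proof}

\subsection{Registers}

\begin{defi}
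A \emph{register} over a finite nonempty alphabet $\Sigma$ is a family
$f=(f_X)_{X\in\Sigma}$ of affine maps with rational coefficients whose slopes
belong to $\{\frac1{36},\frac1{45},\frac4{117}\}$. Its \emph{value} on a word is
defined by $\val_f(\varepsilon)=1$ and $\val_f(\sigma X)=f_X(\val_f(\sigma))$.
\end{defi}

These slopes have two useful properties. They are $1/4$, $1$, and $4$ divided by
odd integers, which will let us count in Section~\ref{sec-pctl}. Moreover, each of
them can be written as $\frac13\,r\,r'$ with $1/r+1/r'=8$:
\begin{equation}\label{eq-factor}
 \frac1{36}=\frac13\cdot\frac12\cdot\frac16,\qquad
 \frac1{45}=\frac13\cdot\frac13\cdot\frac15,\qquad
 \frac4{117}=\frac13\cdot\frac23\cdot\frac2{13}.
\end{equation}
So all three are realized by paths of the same length, and different registers
can read the same word in different ways.

\begin{thm}\label{thm-reg}
Given finitely many registers over $\Sigma$, one can compute a number $L$ and an
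injective map $c\colon\Sigma\to\{0,1\}^L$, extended to words by concatenation,
such that $c(\Sigma^*)$ is definable, and so is
\[
 \{c(\sigma)\mid\sigma\in\Sigma^*,\ \val_f(\sigma)=1\}
\]
for each of the given registers $f$.
\end{thm}

\begin{proof}
\emph{Parameters.} For each register $f$ and letter $X$, write the slope of $f_X$
as $\frac13rr'$ according to \eqref{eq-factor}, and put
\[
 y=\frac{f_X(1)-1}{r'(1-r)} .
\]
The numbers $r,r',y$ depend on $f$ and $X$. Let $Y$ be the finite set that
consists of $0$ and of all the numbers
\[
 y,\qquad -\frac{ry}{2-r},\qquad \frac{2y}{2-r'} .
\]
Choose a common denominator $K\ge1$ of $Y$, and an integer $h\ge1$ such that
$K|z|\le2^{h-1}$ for all $z\in Y$. Put $\eta=K/2^h$. Then for every $z\in Y$ the
number $\frac12+\eta z$ lies in $[0,1]$ and is a multiple of $2^{-h}$.

Let $N$ be a multiple of $3960=8\cdot9\cdot5\cdot11$ with $N\ge2h+2$ and
$N\ge|\Sigma|+3$. For each of the six ratios in \eqref{eq-factor}, this $N$ meets
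the integrality conditions in the definition of a segment. Put $L=8N$.

\smallskip
\emph{The code.} Number the letters as $X_1,\dots,X_{|\Sigma|}$, and put
\[
 c(X_i)=11\,0^i\,1\,0^{L-i-3},\qquad C=c(\Sigma).
\]
All code words begin with $1$, and they differ within their first $2N$ letters.
In a word of $C^*$, the factor $11$ occurs only at the beginnings of the code
words. Let $E=\{0,1\}^*C$, and let $H$ be the union of the complement of $E$
and the set $(E\cup\{\varepsilon\})C$. We claim that
\[
 C^*=\{\varepsilon\}\cup\bigl(E\cap\All(H)\bigr).
\]
A word in $E\cap\All(H)$ consists of a word of $E\cup\{\varepsilon\}$ followed by
a code word, so it lies in $C^*$ by induction on its length. Conversely, if a
prefix of a word of $C^*$ belongs to $E$, then it belongs to $C^+$ because of the
factor $11$, and hence to $H$. This proves the claim, and $C^*$ is definable by
Lemma~\ref{lem-closure}.

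\smallskip
\emph{The network.} Fix a register $f$. For each $X\in\Sigma$, label the path from
$\varepsilon$ to $c(X)$ as a sequence of three segments:
\begin{enumerate}
\item one with ratio $\frac13$ from $\frac12$ to $\frac12$;
\item one with ratio $r$ from $\frac12$ to $\frac12+\eta y$;
\item one with ratio $r'$ from $\frac12+\eta y$ to $\frac12$.
\end{enumerate}
Their total length is $2N+(1/r+1/r'-2)N=L$, as required.

The labels prescribed for different letters do not conflict. All paths pass
through the node $1$, and none passes through its sibling $0$. At each depth from
$2$ to $2N$, all path nodes and their siblings receive one and the same label. At
depth $2N$ the paths have already separated.

Now consider a sibling of a path node that lies on none of the paths. Its
resistance is at least $N/2\ge h+1$, and its potential is $\frac12+\eta z$ for
some $z\in Y$. So Lemma~\ref{lem-close} provides a finite tree that we can attach
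to it. After doing this for all such siblings we have a finite tree, which we
call the \emph{cell}. Let $I$ be the set of its nodes that have children. All of
them satisfy \eqref{eq-balance}. Its childless nodes are the code words and the
leaves of the attached trees. Let $J$ be the set of those leaves that have
potential $1$.

Both the root of the cell and the code words have the label $(N+1,\frac12)$.
Hence we obtain a network by placing a copy of the cell at every word of $C^*$.
In this network $\mathit{Inner}=C^*I$ and $\mathit{Win}=C^*J$. Both sets are
definable by Lemma~\ref{lem-closure}.

\smallskip
\emph{The value.} We show by induction on $\sigma$ that
\begin{equation}\label{eq-value}
 u(c(\sigma))=\tfrac12+\eta\,\bigl(\val_f(\sigma)-1\bigr).
\end{equation}
For $\sigma=\varepsilon$ this follows from Lemma~\ref{lem-network}. Let
$x=\val_f(\sigma)$, and follow the quantity $(u-\frac12)/\eta$ along the path from
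$c(\sigma)$ to $c(\sigma X)$. It starts at $x-1$. By Lemma~\ref{lem-segment}, the
three segments change it successively to
\[
 \frac{x-1}3,\qquad
 \frac{r(x-1)}3+(1-r)y,\qquad
 \frac{rr'(x-1)}3+r'(1-r)y .
\]
By the choice of $y$, the last number is $f_X(x)-1$. This proves
\eqref{eq-value}. Since $\eta>0$, the set in the statement consists of those words
of $C^*$ that satisfy $\mathit{Inner}\U^{=1/2}\mathit{Win}$.
\end{proof}

\section{Model Checking PCTL for pBPA}\label{sec-pctl}

We now prove Theorem~\ref{thm-main}. We show how a register stores a counter, then
how the computations of a counter machine appear as a definable set, and finally
how to express the quantifiers of arithmetic.

\subsection{Counters in denominators}

We say that a rational number $x$ \emph{represents} $n\in\N$ if $0<x<2$ and
$4^nx$ is an odd integer. If $x$ represents $n$, then $n=0$ iff $x=1$. Put
$m_1=9$, $m_0=45$, and $m_{-1}=117$. For an update $\delta\in\{-1,0,1\}$ and a
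\emph{digit} $d\in\{0,\dots,m_\delta-1\}$, let
\[
 F_{\delta,d}(x)=\frac{4^{-\delta}x+d}{m_\delta}.
\]
The slopes of these maps are the three slopes allowed in a register.

\begin{lem}\label{lem-counter}
Let $x$ be a rational number and $\delta\in\{-1,0,1\}$.
\begin{enumerate}
\item If $F_{\delta,d}(x)$ is dyadic for some digit $d$, then $x$ is dyadic.
\item If $x$ is dyadic, then $F_{\delta,d}(x)$ is dyadic for some digit $d$.
\item If $x$ represents $n$, if $n+\delta\ge0$, and if $F_{\delta,d}(x)$ is
dyadic, then $F_{\delta,d}(x)$ represents $n+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $x=4^\delta(m_\delta F_{\delta,d}(x)-d)$.

(2) Write $4^{-\delta}x=e/2^j$ with integers $e$ and $j\ge0$. Since $m_\delta$ is
odd, there is a digit $d$ such that $m_\delta$ divides $e+2^jd$.

(3) Put $x'=F_{\delta,d}(x)$ and $n'=n+\delta$. Since $0<x<2$ and $m_\delta\ge9$,
we have $0<x'<(8+m_\delta-1)/m_\delta<2$. Further,
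\[
 4^{n'}x'=\frac{4^nx+4^{n'}d}{m_\delta}.
\]
The left-hand side is dyadic, and the right-hand side is an integer divided by an
odd number. So both are integers. If $n'\ge1$, the numerator is odd, and hence so
is the quotient. If $n'=0$, then $x'$ is an integer strictly between $0$ and $2$,
so $x'=1$.
\end{proof}

\begin{exa}
Start from $1$, increment twice with the digits $2$ and $5$, and decrement twice
with the digits $27$ and $116$. The successive values are
$1,\ \frac14,\ \frac9{16},\ \frac14,\ 1$. They represent $0,1,2,1,0$, although
every step is a contraction. If the first digit were $0$, the value would be
$\frac1{36}$. By Lemma~\ref{lem-counter}\,(1), no later value could then be equal
to $1$.
\end{exa}

\subsection{Simulating counter machines}

A \emph{counter machine} has finitely many states, an initial state $q_0$,
counters $1,\dots,k$ that are initially zero, and finitely many rules
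$(q,g,\vec\delta,q')$. Such a rule is enabled in the state $q$ if
$g\subseteq\{1,\dots,k\}$ is exactly the set of counters that are zero. It adds
$\vec\delta\in\{-1,0,1\}^k$ to the counters and moves to the state $q'$. We require
$\delta_i\ge0$ for $i\in g$. The machine may be nondeterministic.

Given such a machine, let $\Sigma$ consist of all pairs $X$ of a rule
$(q,g,\vec\delta,q')$ and a vector of digits $\vec d$ with
$0\le d_i<m_{\delta_i}$. The $i$-th register assigns the map $F_{\delta_i,d_i}$ to
this letter. We write $\val_i$ for its value.

\begin{defi}
A word $\sigma\in\Sigma^*$ is \emph{consistent} if its rules form a path from
$q_0$ in the control graph of the machine, and for every prefix $\tau X$ of
$\sigma$ the set $g$ in the rule of $X$ is $\{i\mid\val_i(\tau)=1\}$. We say that
$\sigma$ \emph{ends in} the last state of this path. A consistent word is
\emph{faithful} if $\val_1(\sigma),\dots,\val_k(\sigma)$ are all dyadic.
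\end{defi}

\begin{lem}\label{lem-sim}
Let $\sigma$ be a faithful word.
\begin{enumerate}
\item All prefixes of $\sigma$ are faithful.
\item The rules of $\sigma$ form a computation of the machine, and
$\val_i(\sigma)$ represents the final content of counter $i$.
\item Every finite computation that extends this one is the sequence of rules of
some faithful extension of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from Lemma~\ref{lem-counter}\,(1). We prove (2) by induction on
the length of $\sigma$. For the empty word it holds because $1$ represents $0$.
Let $\sigma=\tau X$. By the induction hypothesis, $\val_i(\tau)=1$ iff counter $i$
is zero after $\tau$. Consistency therefore means that the rule of $X$ is
enabled. In particular no counter becomes negative, and
Lemma~\ref{lem-counter}\,(3) applies. For (3), append the rules one at a time and
choose the digits by Lemma~\ref{lem-counter}\,(2). Each step preserves
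consistency by (2).
\end{proof}

Let $c$ be the code that Theorem~\ref{thm-reg} provides for these $k$ registers.
Put
\begin{align*}
 O_i&=\{c(\sigma)\mid\val_i(\sigma)=1\},\qquad O=O_1\cap\dots\cap O_k,\\
 A_q&=\{c(\sigma)\mid\sigma\text{ is consistent and ends in }q\}.
\end{align*}
Since $c$ is injective and all code words have the same length, $c(\tau)$ is a
prefix of $c(\sigma)$ iff $\tau$ is a prefix of $\sigma$. Note also that every word
in $A_q\cap O$ is the code of a faithful word.

\begin{lem}\label{lem-definable}
The sets $O$ and $A_q$ are definable.
\end{lem}

\begin{proof}
The sets $B=c(\Sigma^*)$ and $O_i$ are definable by Theorem~\ref{thm-reg}. Let
$E_q$ be the union of the sets $B\,c(X)$ over all letters $X$ whose rule leads to
$q$, together with $\varepsilon$ if $q=q_0$. For a letter $X$ with the rule
$(q,g,\vec\delta,q')$, put
\[
 S_X=\Bigl(E_q\cap\bigcap_{i\in g}O_i\cap\bigcap_{i\notin g}(B\smallsetminus O_i)\Bigr)\,c(X).
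\]
Let $S$ be the union of $\{\varepsilon\}$, the complement of $B$, and all the sets
$S_X$. Then $A_q=E_q\cap\All(S)$, and Lemma~\ref{lem-closure} applies.
\end{proof}

This already gives undecidability. By Lemma~\ref{lem-sim}, the machine can reach a
state $q$ with all counters zero iff $A_q\cap O$ is nonempty. This is the case iff
the root of $\W$ satisfies $\mathtt{tt}\U^{>0}\varphi$, where $\varphi$ defines
$A_q\cap O$. The former question is undecidable for two counters \cite{Minsky}.

\subsection{Equivalence with arithmetic}

A universal quantifier must not range over words that contain a wrong digit. So we
need to recognize faithful words even when the counters are not zero. We do this by
asking whether the counters can still be emptied.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Problem (2) is a special case of (3), and (3) is a special case of (4).

\smallskip
\emph{From (1) to (2).} Write the given sentence in prenex form as
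\[
 \mathsf Q_1n_1\cdots\mathsf Q_mn_m\ \theta(n_1,\dots,n_m),
\]
where $m\ge1$ and $\theta$ is quantifier-free. We construct a counter machine with
distinguished states $q_0,\dots,q_m$, $\mathit{yes}$, and $\mathit{clear}$.
\begin{itemize}
\item For $1\le i\le m$, the machine can move from $q_{i-1}$ to a fresh state,
increment counter $i$ there any number of times, and then move to $q_i$.
\item From $q_m$ it can enter a deterministic program, with fresh states and
additional counters, that evaluates $\theta$ on the first $m$ counters
\cite{Minsky}. If $\theta$ holds, the program empties all counters and stops in
$\mathit{yes}$. Otherwise it stops in another state.
\item From each of $q_1,\dots,q_m$ it can also move to $\mathit{clear}$. There it
stays, and it may decrement any positive counter.
\end{itemize}
No $q_i$ lies on a cycle of the control graph, so a consistent word visits $q_i$
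at most once. Consequently, if $T\subseteq A_q$ is definable and $q\ne q_i$, then
\[
 \Ext_i(T):=\{w\in A_{q_i}\mid w\text{ has an extension in }T\}
\]
equals $\Next(A_{q_i},T)$, and is definable by Lemmas~\ref{lem-closure}
and~\ref{lem-definable}.

For $1\le i\le m$, put $G_i=\Ext_i(A_{\mathit{clear}}\cap O)$. This is exactly the
set of codes of faithful words that end in $q_i$. Indeed, a word of $G_i$ encodes
a prefix of a faithful word. Conversely, a faithful word that ends in $q_i$ has a
faithful extension that moves to $\mathit{clear}$ and empties the counters, by
Lemma~\ref{lem-sim}\,(3).

Now put $T_m=\Ext_m(A_{\mathit{yes}}\cap O)$, and for $i=m,\dots,1$ let
\[
 T_{i-1}=
 \begin{cases}
  \Ext_{i-1}(G_i\cap T_i) & \text{if }\mathsf Q_i=\exists,\\
  A_{q_{i-1}}\smallsetminus\Ext_{i-1}(G_i\smallsetminus T_i)
   & \text{if }\mathsf Q_i=\forall.
 \end{cases}
\]
All these sets are definable. Let $\sigma$ be a faithful word that ends in $q_i$.
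Its computation ends with counters of the form $(n_1,\dots,n_i,0,\dots,0)$. We
claim that
\begin{equation}\label{eq-truth}
 c(\sigma)\in T_i
 \quad\text{iff}\quad
 \mathsf Q_{i+1}n_{i+1}\cdots\mathsf Q_mn_m\ \theta(n_1,\dots,n_m).
\end{equation}
For $i=m$ this follows from Lemma~\ref{lem-sim}. For $i<m$, the same lemma shows
that the extensions of $c(\sigma)$ in $G_{i+1}$ encode computations that end with
counters $(n_1,\dots,n_i,n_{i+1},0,\dots,0)$, and that every $n_{i+1}\in\N$ occurs.
So \eqref{eq-truth} follows by downward induction on $i$. For $i=0$ it says that the
sentence is true iff $\varepsilon\in T_0$. A formula that defines $T_0$ is
computable from the sentence.

\smallskip
\emph{From (4) to (1).} Given a pPDA and a regular valuation, we translate each
PCTL formula $\varphi$ into an arithmetical formula that defines $\sem\varphi$,
under a computable numbering of the configurations. Atomic propositions and
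transition probabilities are computable, and hence effectively definable in
arithmetic. This also takes care of the Boolean connectives and of
$\X^{\sim\varrho}$.

The number $p=\calP(s,\sem{\varphi_1}\U\,\sem{\varphi_2})$ is the sum of the
probabilities of all finite paths from $s$ that end in $\sem{\varphi_2}$ and stay
in $\sem{\varphi_1}\smallsetminus\sem{\varphi_2}$ before that. So $p>\varrho$ iff
some finite set of such paths has total probability greater than $\varrho$. By the
induction hypothesis, this is an arithmetical property of $s$ and the rational
number $\varrho$. Moreover, $p\ge\varrho$ iff $p>\varrho'$ for all rational
$\varrho'<\varrho$. The other two comparisons are the negations of these.
\end{proof}

The formula can be fixed as well, so that the only input is a configuration.

\begin{cor}
For every arithmetical set $M\subseteq\N$ there is a PCTL formula $\varphi$ such
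that $M$ is many-one reducible to the set of configurations of $\W$ that satisfy
$\varphi$.
\end{cor}

\begin{proof}
Define $M$ by a prenex formula with the free variable $n_1$, and let $\varphi$
define the set $T_1$ of the previous proof. From $n_1$ we can compute a faithful
word $\sigma$ that ends in $q_1$ with $n_1$ in the first counter. By
\eqref{eq-truth}, we have $n_1\in M$ iff $c(\sigma)\in T_1$.
\end{proof}

\section{Error-Tolerant Model Checking}\label{sec-error}

By Theorem~\ref{thm-main}, the error-tolerant algorithm of \cite{EKM} cannot be made
exact. In this section we show that it cannot be extended to automata with control
states either. We then consider the error-tolerant algorithm for lossy channel
systems. Both arguments are independent of the previous sections.

\subsection{Probabilistic PDA}

For a negation-free formula $\varphi$ and $0<\lambda<1$, the set
$\sem\varphi_\lambda$ is defined like $\sem\varphi$, except that in each until
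operator a lower bound $\varrho$ is replaced by $\varrho-\lambda$, and an upper
bound by $\varrho+\lambda$. An algorithm has \emph{error tolerance} $\lambda$ if it
accepts every configuration in $\sem\varphi$ and rejects every configuration outside
$\sem\varphi_\lambda$ \cite{EKM}. We use the following theorem of Condon and Lipton.

\begin{thm}[\cite{CL}; see also \cite{MHC}]\label{thm-cl}
Let $0<\gamma<1/2$ be rational. No algorithm distinguishes the probabilistic finite
automata that accept some word with probability greater than $1-\gamma$ from those
that accept every word with probability at most $\gamma$.
\end{thm}

\begin{thm}
There is no PCTL model checking algorithm for pPDA with error tolerance $\lambda$,
for any $0<\lambda<1$.
\end{thm}

\begin{proof}
Fix a rational $\gamma$ with $0<\gamma<(1-\lambda)/2$. Given a probabilistic finite
automaton $\mathcal A$, we construct a pPDA that repeats the following round
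forever. It first pushes letters onto a bottom marker, choosing uniformly at each
step between the letters of $\mathcal A$ and stopping. When it stops, it passes
through a control state $\mathit{test}$. It then pops the letters and simulates
$\mathcal A$ on them in its control states. At the bottom marker it enters a state
$\mathit{acc}$ or $\mathit{rej}$, according to the verdict of $\mathcal A$, and the
round ends.

Let the propositions $\mathit{test}$ and $\mathit{acc}$ hold in the control states
of the same names, and let $\mathit{run}$ hold in all control states other than
$\mathit{acc}$ and $\mathit{rej}$. Put
\[
 \varphi\ \equiv\ \mathtt{tt}\U^{\ge1}
 \bigl(\mathit{test}\wedge(\mathit{run}\U^{\ge1-\gamma}\mathit{acc})\bigr).
\]
In the state $\mathit{test}$, the probability of $\mathit{run}\U\,\mathit{acc}$ is the
probability that $\mathcal A$ accepts the word on the stack. The rounds are
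independent, each of them ends almost surely, and each generates any given word
with a fixed positive probability. So if some word is accepted with probability
greater than $1-\gamma$, the initial configuration is in $\sem\varphi$.

Suppose instead that all words are accepted with probability at most $\gamma$. Since
$\gamma<1-\gamma-\lambda$, no reachable configuration satisfies the relaxed version
of the target of the outer until. Since $0<1-\lambda$, the initial configuration is
not in $\sem\varphi_\lambda$. An algorithm with error tolerance $\lambda$ would thus
contradict Theorem~\ref{thm-cl}.
\end{proof}

\subsection{Probabilistic lossy channel systems}

A \emph{channel machine} has finitely many control states and one FIFO channel over
a finite alphabet, which is initially empty. Each rule changes the control state
and either sends a message, receives a given message from the head of the channel,
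or leaves the channel alone. It is undecidable whether such a machine can reach a
given state $q_f$, which has no outgoing rules, with an empty channel \cite{BZ}.

In a \emph{probabilistic lossy channel system} \cite{ABRS}, the rules also have
positive weights, and there is a loss rate $0<\tau<1$. In each step, an enabled rule
is chosen with probability proportional to its weight and is executed. Afterwards
each message in the channel is lost independently with probability $\tau$.
Reachability probabilities can be approximated to any precision
\cite{Rabinovich}. Abdulla, Ben Henda, and Mayr \cite{ABM} showed that, unlike for
pPDA, they cannot be effectively expressed in the theory of the reals uniformly in
the parameters. As far as we know, the decidability of exact comparisons has
remained open.

\begin{thm}
For every fixed loss rate, it is undecidable whether a probabilistic lossy channel
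system reaches a given control state with probability greater than $1/2$.
\end{thm}

\begin{proof}
We attach a random bit to every message and keep a parity check. Given a channel
machine, replace its states $q$ by pairs $(q,b)$ and its messages $m$ by pairs
$(m,\beta)$, where $b,\beta\in\{0,1\}$. Initially $b=0$. A rule that sends or receives
$m$ is replaced by two rules, which send or receive $(m,\beta)$ and add $\beta$ to $b$
modulo $2$. The other rules leave $b$ unchanged. We add absorbing states
$\mathit{yes}$ and $\mathit{no}$, and a state $\mathit{abort}$ with one rule to each of
them. Every state $(q,b)$ with $q\ne q_f$ gets a rule to $\mathit{abort}$. The state
$(q_f,0)$ leads to $\mathit{yes}$, and $(q_f,1)$ leads to $\mathit{no}$. None of these
additional rules touches the channel, and all weights are $1$.

Almost every run reaches $\mathit{abort}$ or a state $(q_f,b)$. The \emph{skeleton} of
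a run records, up to that moment, the rules taken with all bits erased, and the
positions of the messages lost in each step. The number of enabled rules never
depends on the bits. Hence, given the skeleton, the bits that were sent are
independent and uniform.

If the skeleton ends in $\mathit{abort}$, then $\mathit{yes}$ is reached with
probability $1/2$. Otherwise the final value of $b$ is the sum of the bits of all
messages that were sent but not received. If there is such a message, then
$\mathit{yes}$ is again reached with probability $1/2$. If there is none, it is reached
with probability $1$.

The skeletons of the last kind are exactly the loss-free computations that end in
$q_f$ with an empty channel, and each of them has positive probability. So the
probability of reaching $\mathit{yes}$ exceeds $1/2$ if the channel machine has such a
computation, and equals $1/2$ if it has none.
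\end{proof}

\section{Conclusions}\label{sec-concl}

We have shown that PCTL model checking for pBPA is exactly as hard as true
arithmetic, and that the fair walk on the binary tree already has this complexity.
Control states therefore make no difference to the exact problem. They do make a
difference to the error-tolerant one, which is decidable without them and
undecidable with them.

The formulas that give undecidability are close to the decidable cases of
\cite{EKM}. For a machine with two counters, they compare just two
until-probabilities with $1/2$. The arguments of these two operators define regular
sets, and all other until operators are qualitative. We do not know whether a single
quantitative until-probability suffices.

Lemma~\ref{lem-segment} uses the fact that the stack height of $\W$ has no drift, so
that resistances grow linearly along a path. Our construction does not cover biased
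walks, such as the one that chooses uniformly among the three neighbors of a node.

Finally, our results do not settle another central problem about pPDA, namely
whether it is decidable if two automata with output generate the same distribution
on words. Our simulation needs a threshold test after every step of a computation,
and that problem offers no such tests.

\end{document}
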